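\documentclass[aps,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{\large\bf Minimal sets of conditions for $CP$ symmetry in an arbitrary basis:\\
four for the minimal and ten for the canonical type-I seesaw mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how many $CP$-odd invariants must vanish to guarantee $CP$ symmetry of the type-I seesaw Lagrangian for all Yukawa matrices. With two right-handed neutrinos there are three phases, but the answer is four. The conditions are $\Im[(\det M)^{*}\bm S\cdot\bm S]=0$ and $\bm S^{*}\times\bm S=\bm 0$, where $\bm S$ is a three-vector polynomial in the parameters of an arbitrary basis. They remain valid for degenerate masses. With three right-handed neutrinos and non-degenerate masses there are six phases, but the answer is ten, and we give such a set explicitly. In both cases a topological argument proves that no smaller set of continuous $CP$-odd invariants is sufficient.
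\end{abstract}

\maketitle

\section{Introduction}

Whether a seesaw model violates $CP$ should be decidable in the basis in which the model is written. For two right-handed neutrinos, Yang \cite{Yang} used an $LDL^{T}$ decomposition to find when the light neutrino mass matrix $m$ is real in a given basis. Reality of $m$, however, can be lost by rephasing the leptons. It also does not exclude $CP$ violation in the charged-lepton or heavy neutrino couplings.

The usual remedy is to use $CP$-odd weak-basis invariants \cite{Jarlskog,BLR,Pilaftsis}, and commonly one takes as many invariants as there are phases. Sets of six have been proposed for three right-handed neutrinos \cite{BMNR,Dreiner,YZ2}, and sets of three for two \cite{YZ2,YZ3}. Such sets may miss $CP$ violation at special parameter values, as Yu and Zhou showed for a well-known set of three low-energy invariants \cite{YZ1}. Sets without exceptions have been larger. For the minimal seesaw one can take the 18 $CP$-odd generators of the invariant ring \cite{YZ3}. For models with fewer generations, del Aguila, Aguilar-Saavedra and Zra{\l}ek found sets from which no member can be dropped \cite{AAZ}, which does not exclude a smaller set of different invariants.

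In this paper, we find the smallest possible number $N_{n}$ of conditions for three lepton doublets and $n$ right-handed neutrinos:
\begin{align}
N_{2}=4\,,\qquad N_{3}=10\,,\qquad N_{n}\ge 4(n-1)\,.
\label{main}
\end{align}
Thus the number of phases, $3(n-1)$, is too small for every $n\ge2$. To our knowledge neither exact value has been obtained before.

Section~II derives four conditions for $n=2$, and Sec.~III derives ten for $n=3$. The lower bounds are proved in Sec.~IV. We summarize in Sec.~V.

\section{Conditions for $CP$ symmetry in the minimal seesaw mechanism}

Let $Y$ be the $3\times n$ neutrino Yukawa matrix, $M$ the symmetric right-handed mass matrix, and $H=Y_{e}Y_{e}^{\dagger}$ the square of the charged-lepton Yukawa matrix. Up to normalization, $m=YM^{-1}Y^{T}$. A change of basis acts as
\begin{align}
(H,\,Y,\,M)\to(UHU^{\dagger},\,UYV,\,V^{T}MV)\,,\qquad U\in U(3),~V\in U(n)\,.
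\end{align}
$CP$ is conserved if some change of basis gives $(H^{*},Y^{*},M^{*})$.

A {\it $CP$-odd invariant} is a continuous real function that is basis independent and changes sign under complex conjugation. A set of them is {\it complete} if its common zeros are exactly the $CP$-conserving points. We call the masses {\it non-degenerate} if $H$ has distinct eigenvalues and $M$ has distinct non-zero singular values $M_{i}$. We define $N_{n}$ as the least size of a complete set for non-degenerate masses and arbitrary $Y$. The {\it mass basis} is a basis with $H$ diagonal and $M={\rm diag}(M_{i})$.

First we eliminate $U$. With $h_{k}\equiv Y^{\dagger}H^{k-1}Y$ $(k=1,2,3)$, $CP$ is conserved if and only if a unitary $V$ satisfies
\begin{align}
V^{T}MV=M^{*}\,,\qquad V^{\dagger}h_{k}V=h_{k}^{*}\quad(k=1,2,3)\,.
\label{crit}
\end{align}
Necessity is clear. For the converse, take $H$ diagonal and let $Y_{\lambda}$ be the block of rows belonging to the eigenvalue $\lambda$. Since $h_{k}=\sum_{\lambda}\lambda^{k-1}Y_{\lambda}^{\dagger}Y_{\lambda}$, inverting a Vandermonde matrix gives $(Y_{\lambda}V)^{\dagger}(Y_{\lambda}V)=(Y_{\lambda}^{*})^{\dagger}Y_{\lambda}^{*}$. Hence $U_{\lambda}Y_{\lambda}V=Y_{\lambda}^{*}$ for some unitary $U_{\lambda}$, and $U=\oplus_{\lambda}U_{\lambda}$ preserves $H$.

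Now let $n=2$ and $\varepsilon\equiv i\sigma_{2}$. We define a complex three-vector $\bm S$ by
\begin{align}
s_{k}\equiv\Tr(\varepsilon Mh_{k})\,,\qquad
S_{k}\equiv s_{k}-{1\over2}\Tr\big(\varepsilon M[h_{i},h_{j}]\big)\,,
\label{S}
\end{align}
where $(k,i,j)$ is a cyclic permutation of $(1,2,3)$. For diagonal $H$ and $Y=(\bm a,\bm b)$,
\begin{align}
s_{k}=\sum_{\alpha}H_{\alpha\alpha}^{k-1}\big[b_{\alpha}^{*}(M_{22}a_{\alpha}-M_{12}b_{\alpha})-a_{\alpha}^{*}(M_{11}b_{\alpha}-M_{12}a_{\alpha})\big]\,,
\end{align}
which contains the combination $M_{22}\bm a-M_{12}\bm b$ of Ref.~\cite{Yang}.

Because $V\varepsilon V^{T}=\varepsilon\det V$, a change of basis multiplies $\bm S$ by $\det V$ and $\det M$ by $(\det V)^{2}$. Therefore the four polynomials
\begin{align}
I_{0}\equiv\Im\big[(\det M)^{*}\,\bm S\cdot\bm S\big]\,,\qquad
I_{k}\equiv\Im(S_{i}^{*}S_{j})
\label{four}
\end{align}
are $CP$-odd invariants. The dot product is taken without conjugation.

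To evaluate them, go to the mass basis with $M_{1}\le M_{2}$. Put $M_{\pm}\equiv M_{2}\pm M_{1}$, and write the traceless part of $h_{k}$ as $x_{k}\sigma_{1}+y_{k}\sigma_{2}+z_{k}\sigma_{3}$. The functional $A\mapsto\Tr(\varepsilon MA)$ takes the values $0,M_{-},iM_{+},0$ on $1,\sigma_{1},\sigma_{2},\sigma_{3}$. Thus $\bm s=M_{-}\bm x+iM_{+}\bm y$, and $\bm S=\bm v+i\bm v'$ with
\begin{align}
\bm v=M_{-}\bm x+M_{+}\,\bm z\times\bm x\,,\qquad
\bm v'=M_{+}\bm y+M_{-}\,\bm z\times\bm y\,.
\end{align}
It follows that
\begin{align}
I_{0}=2M_{1}M_{2}\,\bm v\cdot\bm v'\,,\qquad (I_{1},I_{2},I_{3})=\bm v\times\bm v'\,.
\end{align}
Up to normalization these are the components of a quaternion product. If $M_{1}>0$, they all vanish exactly when $\bm v=\bm 0$ or $\bm v'=\bm 0$. We compare this with Eq.~(\ref{crit}), using that $\bm u\mapsto c\,\bm u+c'\bm z\times\bm u$ is invertible for real $c\neq0$ and real $c'$.

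\begin{itemize}
\item If $0<M_{1}<M_{2}$, then $V={\rm diag}(\pm1,\pm1)$. So $CP$ is conserved exactly when $\bm x=\bm 0$ or $\bm y=\bm 0$, that is, when $\bm v=\bm 0$ or $\bm v'=\bm 0$.
\item If $0<M_{1}=M_{2}$, then $V\in O(2)$. A solution with $\det V=1$ exists exactly when $\bm y=\bm 0$. A solution with $\det V=-1$ exists exactly when the three points $(x_{k},z_{k})$ lie on a line through the origin, {\it i.e.}, $\bm z\times\bm x=\bm 0$. These conditions are $\bm v'=\bm 0$ and $\bm v=\bm 0$.
\item If $0=M_{1}<M_{2}$, then $V={\rm diag}(e^{i\theta},\pm1)$, and $CP$ is conserved exactly when $\bm x\times\bm y=\bm 0$. Here $I_{0}=0$, and $\bm v,\bm v'$ are the images of $\bm x,\bm y$ under the same invertible map. So the condition is $\bm v\times\bm v'=\bm 0$.
\end{itemize}

As a result, {\it for all $H$, all $Y$ and all $M\neq0$, the minimal seesaw conserves $CP$ if and only if $I_{0}=I_{1}=I_{2}=I_{3}=0$.} In particular, $N_{2}\le4$.

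\subsection{Conditions for the light neutrino mass matrix}

The same formula gives a basis-independent version of the conditions of Ref.~\cite{Yang}. Suppose that $m$ has two distinct non-zero singular values. Put $W=Yh_{1}^{-1/2}$ and $M'=(h_{1}^{T})^{-1/2}Mh_{1}^{-1/2}$, so that $W^{\dagger}W=1$ and $m=WM'^{-1}W^{T}$.

Any $U$ with $UmU^{T}=m^{*}$ maps the range of $W$ to that of $W^{*}$. Hence $UWV=W^{*}$ for a unitary $V$, which then obeys $V^{T}M'V=M'^{*}$. Therefore $(H,m)$ conserves $CP$ exactly when $(H,W,M')$ does.

The latter system falls under the first case above, with $x_{1}=y_{1}=0$. Its $s_{k}$ equal $T_{k}\equiv\Tr[\varepsilon M\,{\rm adj}(h_{1})\,h_{k}]$ up to a common positive factor, and $\det M'=\det M/\det h_{1}$. So the low-energy theory conserves $CP$ if and only if
\begin{align}
\Im\big[(\det M)^{*}(T_{2}^{2}+T_{3}^{2})\big]=0\,,\qquad\Im(T_{2}^{*}T_{3})=0\,.
\end{align}

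\section{Conditions for $CP$ symmetry with three right-handed neutrinos}

From now on the masses are non-degenerate. In the mass basis $V={\rm diag}(e_{i})$ with $e_{i}=\pm1$, and Eq.~(\ref{crit}) becomes
\begin{align}
e_{i}e_{j}\,Y_{\alpha i}^{*}Y_{\alpha j}=Y_{\alpha i}Y_{\alpha j}^{*}\qquad\text{for all }\alpha,i,j\,.
\label{crit2}
\end{align}

Let $n=3$. Indices are taken modulo 3, and both $(k,i,j)$ and $(\gamma,\alpha,\beta)$ are cyclic unless stated otherwise. We define three complex vectors $\bm z_{k}$ and nine quartets by
\begin{align}
z_{\alpha k}\equiv Y_{\alpha i}^{*}Y_{\alpha j}\,,\qquad
Q_{\gamma k}\equiv z_{\alpha k}z_{\beta k}^{*}\,,\qquad
J_{\gamma k}\equiv\Im Q_{\gamma k}\,.
\end{align}
By Eq.~(\ref{crit2}), $CP$ is conserved exactly when each $\bm z_{k}$ is real or imaginary and an even number of them are imaginary. A zero vector may be counted either way. We will often use the identity
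\begin{align}
z_{\alpha1}z_{\alpha2}z_{\alpha3}=|Y_{\alpha1}Y_{\alpha2}Y_{\alpha3}|^{2}\,.
\label{pos}
\end{align}

The ten invariants are, for $k=1,2,3$,
\begin{align}
D_{k}&\equiv J_{1,k}-J_{2,k+1}\,, &
D'_{k}&\equiv J_{1,k}+J_{3,k+2}\,,\nonumber\\
K_{k}&\equiv M_{i}M_{j}\sum_{\alpha}\Im z_{\alpha k}^{2}\,, &
L&\equiv\Im\prod_{k}\sum_{\alpha}z_{\alpha k}\,.
\label{ten}
\end{align}
They can be evaluated in an arbitrary basis. Let $P_{\alpha}$ and $R_{i}$ be the spectral projectors of $H$ and $M^{\dagger}M$, ordered by eigenvalue, and put $g_{\alpha}=Y^{\dagger}P_{\alpha}Y$. Then
\begin{align}
J_{\gamma k}&=\Im\Tr(R_{i}g_{\alpha}R_{j}g_{\beta})\,,\qquad
K_{k}=\sum_{\alpha}\Im\Tr(R_{i}g_{\alpha}R_{j}M^{\dagger}g_{\alpha}^{T}M)\,,\nonumber\\
L&=\Im\Tr(R_{1}h_{1}R_{2}h_{1}R_{3}h_{1})\,.
\end{align}

The key point is that the six conditions $D_{k}=D'_{k}=0$ force all nine $J_{\gamma k}$ to vanish. These conditions state that
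\begin{align}
J=\begin{pmatrix}t_{1}&t_{2}&t_{3}\\ t_{3}&t_{1}&t_{2}\\ -t_{2}&-t_{3}&-t_{1}\end{pmatrix}
\end{align}
for some real $t_{k}$. If an entry of $Y$ vanishes, the complementary $2\times2$ submatrix of $J$ vanishes. Every such submatrix contains all three $t_{k}$, so $J=0$.

Otherwise all $Q_{\gamma k}$ are non-zero. The product along each row or column of $Q$ is positive, so the phases along it add up to a multiple of $2\pi$. We exclude the three possibilities for $J\neq0$.
\begin{itemize}
\item Exactly one $t_{k}$ is non-zero. Then a row of $Q$ has two real entries and one non-real entry, which is impossible.
\item Exactly one $t_{k}$ is zero. If $Q_{1k}>0$, the other two entries of $J$ in row 1 have opposite signs, and so do the other two in column $k$. If $Q_{1k}<0$, both pairs have equal signs. But the products of the two pairs are $t_{i}t_{j}$ and $-t_{i}t_{j}$, a contradiction.
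\item No $t_{k}$ is zero. Take all phases in $(-\pi,\pi)$. Along a row or column they add up to $\pm2\pi$ if the signs of $J$ agree, and to $0$ otherwise. If the $t_{k}$ have a common sign, the sum of all nine phases is $\pm2\pi$ when computed by rows and $0$ when computed by columns. If they do not, every row has mixed signs and exactly one column has a common sign. The two sums again differ.
\end{itemize}

Hence $J=0$, which means that each $\bm z_{k}$ is a phase times a real vector. The conditions $K_{k}=0$ then make each $\bm z_{k}$ real or imaginary.

$CP$ can now be violated only if all three $\bm z_{k}$ are non-zero and an odd number of them are imaginary. In that case Eq.~(\ref{pos}) forces a zero in every row of $Y$, so each row contributes to at most one $\bm z_{k}$. Therefore $Y$ has exactly three zeros, at the positions $(\alpha,\rho(\alpha))$ for a permutation $\rho$, and
\begin{align}
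z_{\alpha\rho(\alpha)}\in i^{\,n_{\alpha}}\R_{>0}\,,\qquad n_{1}+n_{2}+n_{3}\ \text{odd}\,.
\label{hex}
\end{align}
For these textures $L\neq0$.

We conclude that {\it the ten invariants (\ref{ten}) are complete}, so $N_{3}\le10$. Moreover, the $CP$-violating zeros of the first nine are exactly the textures (\ref{hex}). An example has the rows $(0,i,1)$, $(1,0,1)$, $(1,1,0)$. The six invariants of Ref.~\cite{BMNR} also vanish there.

\section{Understanding the number of conditions from topology}

In this section we fix any non-degenerate masses and work in the mass basis. The lower bounds therefore hold even for invariants tailored to one mass spectrum. We call a map {\it odd} if it changes sign under $CP$.

\subsection{A lower bound for any number of right-handed neutrinos}

Let the first column of $Y$ be $(1,1,1)^{T}$, and let column $j\ge2$ be $t_{j}(\bm x_{j}+i\bm y_{j})$. Here $\bm x_{j}\in\R^{2}\subset\R^{3}$ and $\bm y_{j}\in\R^{3}$ are unit vectors, $t_{j}\ge0$, and $\sum_{j}t_{j}=1$. Some column is neither real nor imaginary, so every such $Y$ violates $CP$ by Eq.~(\ref{crit2}).

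The sign of each column is unphysical. Invariants are thus functions on the join $B$ of $n-1$ copies of the closed manifold $(S^{1}\times S^{2})/\pm$. The space $B$ has dimension $4n-5$ and a fundamental class modulo 2. $CP$ acts freely on it by $\bm y_{j}\to-\bm y_{j}$.

We follow the classical argument of Hopf and Stiefel \cite{Hopf}. Regard $\bm x$ and $\bm y$ as the coefficients of a linear and a quadratic polynomial. Their normalized product defines an odd map $(S^{1}\times S^{2})/\pm\to S^{3}$. A cubic with one real and two non-real roots has exactly one preimage, which is regular because the factors are coprime. So this map has degree one modulo 2, and so does the join map $B\to S^{4n-5}$.

Consequently the class $w\in H^{1}(B/CP;\Z_{2})$ of the double cover satisfies $w^{4n-5}\neq0$. A complete set of at most $4n-5$ invariants would give an odd map $B\to S^{4n-6}$. Then $w$ would be pulled back from $\R P^{4n-6}$, and $w^{4n-5}=0$. This contradiction proves
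\begin{align}
N_{n}\ge4(n-1)\,,\qquad\text{and hence}\quad N_{2}=4\,.
\end{align}

For $n=2$ the problem is a classical one for any number $N$ of lepton doublets. Write $Y_{\alpha1}^{*}Y_{\alpha2}=x_{\alpha}+iy_{\alpha}$, so that $CP$ is conserved exactly when $\bm x=\bm 0$ or $\bm y=\bm 0$. A complete set of $r$ invariants, restricted to $Y_{\alpha1}=1$, gives a map $S^{N-1}\times S^{N-1}\to S^{r-1}$ that changes sign with each argument. Conversely, multiplying such a map by $|\bm x||\bm y|$ gives a complete set. For $N\neq1,2,4,8$, the least such $r$ is one plus the least dimension of a Euclidean space in which $\R P^{N-1}$ can be immersed \cite{AGJ,FTY}.

\subsection{An obstruction to nine conditions}

For $n=3$ the bound above is only eight, and a finer argument is needed. We restrict $Y$ to rows of unit norm. Modulo rephasing of the rows, these matrices form $X=(\C P^{2})^{3}$.

Column signs and complex conjugation generate a group $G\simeq\Z_{2}^{3}$ that preserves the orientation of $X$. Let $w:G\to\Z_{2}$ be the character that equals 1 on the four elements $s$ containing conjugation. The $CP$-conserving set is $F=\bigcup_{s}F_{s}$, where $F_{s}$ is the fixed set of $s$. An odd map now means one with $f(gp)=(-1)^{w(g)}f(p)$. We write $\tilde\Z$ and $\tilde\Z_{4}$ for coefficients on which $g$ acts by $(-1)^{w(g)}$, and $H^{G}_{*}$, $H_{G}^{*}$ for Borel equivariant homology and cohomology.

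Let $\Phi$ be the sum of squares of the ten invariants (\ref{ten}). The set $F$ is compact, invariant and semialgebraic. Hence, for a small generic $\epsilon>0$, the set ${\cal N}=\{\Phi\le\epsilon\}$ retracts equivariantly to $F$, and $\partial{\cal N}$ is a closed oriented 11-manifold. On $\partial{\cal N}$ only pure column sign changes can have fixed points. Their fixed sets lie in copies of $({\rm point}\sqcup\C P^{1})^{3}$ and have dimension at most 6.

Take a smooth odd map $f:\partial{\cal N}\to\R^{9}$. Add to each component a small generic linear combination of the ten invariants. Since these have no common zero on $\partial{\cal N}$, Sard's theorem shows that $f$ becomes transverse to 0 and non-zero on the fixed sets. Its zero set is then a closed oriented surface. The group $G$ acts on it freely, and the elements with $w=1$ reverse its orientation. Through the retraction it defines a class
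\begin{align}
o\in H_{2}^{G}(F;\tilde\Z)\,.
\end{align}

Any two odd maps are joined by a linear homotopy. This can be perturbed in the same way, because $6+1<9$. So $o$ does not depend on $f$. A complete set of at most nine invariants would give, after padding with zeros and smoothing, an odd map without zeros on $\partial{\cal N}$, and then $o=0$. It remains to prove that $o\neq0$.

\subsection{Evaluation of the obstruction}

We compute $o$ from $f=(D,D',K)$. Fix a permutation $\rho$, and let $p_{1},p_{2},p_{3}$ be the coordinate points of $\C P^{2}$. For row $\alpha$, put $k=\rho(\alpha)$ and let $\gamma_{\alpha}^{n}$ be the arc from $p_{i}$ to $p_{j}$ on which $Y_{\alpha k}=0$ and $z_{\alpha k}\in i^{n}\R_{\ge0}$. Define the oriented cubes
\begin{align}
C_{\rho}(n_{1},n_{2},n_{3})=\gamma_{1}^{n_{1}}\times\gamma_{2}^{n_{2}}\times\gamma_{3}^{n_{3}}\,,\qquad n_{\alpha}\in\Z_{4}\,.
\end{align}
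All their boundaries lie in $F$, and cubes with even $\sum n_{\alpha}$ lie entirely in $F$. By Sec.~III, the zeros of $f$ outside $F$ are the interiors of the cubes with odd $\sum n_{\alpha}$.

Column signs add 2 to two of the $n_{\alpha}$, and conjugation sends $n_{\alpha}\to-n_{\alpha}$. For each $\rho$ there are therefore four free orbits of odd cubes, represented by
\begin{align}
(1,0,0)\,,\quad(0,1,0)\,,\quad(0,0,1)\,,\quad(-1,-1,-1)\,.
\label{reps}
\end{align}

We need the degree of $f$ in the directions normal to a cube. Normal coordinates are $d_{\alpha}=Y_{\alpha\rho(\alpha)}\in\C$, with another entry of the row chosen positive, and $\phi_{\alpha}=\arg z_{\alpha\rho(\alpha)}$. Positive rescalings of the rows do not move the zeros of $f$, so the normalization of the rows does not affect the degree.

Suppose $\sin\sum\phi_{\alpha}\neq0$. The three $J_{\gamma\rho(\gamma)}$ are quadratic forms in $d$. The other six are $\pm\Im(z_{\alpha k}z_{\beta k}^{*})$ with $k=\rho(\beta)$ and $\alpha\neq\beta$. For each $\alpha$, these give two real linear forms in $d_{\alpha}$. If both vanished with $d_{\alpha}\neq0$, the product (\ref{pos}) would be a non-zero real multiple of $e^{i\sum\phi_{\alpha}}$, which is not real. So these six are real linear coordinates on $\C^{3}$.

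In particular, $(D,D')$ vanishes only at $d=0$. Its degree $\mu_{\rho}$ as a function of $d$ is constant on the connected region $\sin\sum\phi_{\alpha}>0$, which contains all four cubes (\ref{reps}). At $d=0$, $K_{\rho(\alpha)}$ is a positive multiple of $\sin2\phi_{\alpha}$, and $\prod_{\alpha}\cos2\phi_{\alpha}=-1$ on all four cubes. Hence $f$ has the same normal degree $m_{\rho}=\pm\mu_{\rho}$ on each of them.

Only the parity of $m_{\rho}$ matters. The pair $(D_{k},D'_{k})$ involves the three entries of one cyclic diagonal of $J$.
\begin{itemize}
\item If $\rho$ is an odd permutation, each cyclic diagonal contains one quadratic entry. The linearization of $(D,D')$ is then invertible, and $m_{\rho}=\pm1$.
\item If $\rho$ is an even permutation, one whole diagonal is quadratic. Then $(D,D')$ consists of four independent linear forms and two quadratic forms. Up to sign, its degree is that of the quadratic pair on the plane where the linear forms vanish. This pair takes the same value at $d$ and $-d$, so $m_{\rho}$ is even.
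\end{itemize}
There are three permutations of each kind, so $\sum_{\rho}m_{\rho}$ is odd.

After perturbation, the zeros near $C\cap\partial{\cal N}$ represent $m_{\rho}$ times this surface, which is homologous in ${\cal N}$ to $\partial C$. Writing $[n_{1},n_{2},n_{3}]_{\rho}$ for the class of $\partial C_{\rho}(n_{1},n_{2},n_{3})$ in $H_{2}^{G}(F;\tilde\Z)$, we obtain
\begin{align}
o=\sum_{\rho}m_{\rho}\big([1,0,0]_{\rho}+[0,1,0]_{\rho}+[0,0,1]_{\rho}+[-1,-1,-1]_{\rho}\big)\,.
\end{align}

Two relations simplify this sum. The chain $\prod_{\alpha}(\gamma_{\alpha}^{0}-\gamma_{\alpha}^{1})$ has no boundary, and its even cubes lie in $F$. Hence the first three terms add up to $-[1,1,1]_{\rho}$. Conjugation acts by $-1$ on the coefficients, so the last term also equals $-[1,1,1]_{\rho}$. Therefore
\begin{align}
o=-2\sum_{\rho}m_{\rho}\,[1,1,1]_{\rho}\,,\qquad\sum_{\rho}m_{\rho}\ \text{odd}\,.
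\label{o}
\end{align}
This class vanishes modulo 2. We show next that it survives modulo 4.

\subsection{Non-vanishing modulo four}

It suffices to construct $\Psi\in H_{G}^{2}(F;\tilde\Z_{4})$ that takes an odd value on every $[1,1,1]_{\rho}$.

Let $\xi_{k}$ and $\eta_{k}$ be the characters of $G$, written additively, that record the sign changes of $\Re\bm z_{k}$ and $\Im\bm z_{k}$. They obey
\begin{align}
\xi_{k}+\eta_{k}=w\,,\qquad\xi_{1}+\xi_{2}+\xi_{3}=0\,.
\end{align}
Each $c\in\{\xi_{k},\eta_{k}\}$ vanishes on exactly two of the four elements $s$. These six characters thus label the edges of the complete graph $\Gamma$ whose vertices are the $s$. The three labels at a vertex add up to zero, so sending each edge to its label identifies $H^{1}(\Gamma;\Z_{2})$ with the character group of $G$.

For an edge $c\in\{\xi_{k},\eta_{k}\}$ joining $s$ and $s'$,
\begin{align}
F_{c}\equiv F_{s}\cap F_{s'}=(p_{k}\sqcup\ell_{c})^{3}\,.
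\end{align}
Here $\ell_{c}$ is the circle through $p_{i}$ and $p_{j}$ on which the $k$-th entry of the row vanishes and $z_{\alpha k}$ is real (for $c=\xi_{k}$) or imaginary (for $c=\eta_{k}$). A point lying in three of the $F_{s}$ is fixed by $G$. Such points form the set $E=\{p_{1},p_{2},p_{3}\}^{3}$.

For any coefficients $A$ we therefore have the exact Mayer--Vietoris sequence of equivariant sheaves
\begin{align}
0\to A_{F}\to\bigoplus_{s}A_{F_{s}}\to\bigoplus_{c}A_{F_{c}}\to H^{1}(\Gamma;\Z)\otimes A_{E}\to0\,.
\end{align}
Composing its two connecting maps gives
\begin{align}
\delta:H^{1}(\Gamma;\Z)\otimes H_{G}^{q}(E;A)\to H_{G}^{q+2}(F;A)\,.
\end{align}
This map commutes with Bockstein maps up to sign. It annihilates the image of $\bigoplus_{c}H_{G}^{q}(F_{c};A)$, whose elements we call {\it negligible}.

Take $A=\Z_{2}$. Then $H_{G}^{0}(E)$ consists of functions on $E$, and $H_{G}^{1}(E)$ of character-valued functions. On $(p_{1},p_{2},p_{3})$ define
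\begin{align}
u_{1}=(1,0,0)\,,\qquad u_{2}=(0,1,0)\,,\qquad u_{3}=u_{1}+u_{2}\,,
\end{align}
and set $u'_{1}=u_{2}$, $u'_{2}=u'_{3}=u_{1}$. On $E$ define
\begin{align}
U_{k}&=u_{k}\otimes u_{k}\otimes u_{k}\,,\nonumber\\
\theta_{k}&=u'_{k}\otimes u_{k}\otimes u_{k}+u_{k}\otimes u'_{k}\otimes u_{k}+u_{k}\otimes u_{k}\otimes u'_{k}\,.
\end{align}
Expanding $u_{3}$ gives
\begin{align}
\theta_{1}+\theta_{2}=U_{1}+U_{2}+U_{3}\,,\qquad\theta_{2}+\theta_{3}=U_{1}\,.
\label{theta}
\end{align}

We write elements of degree $q=1$ as sums of terms $(c\otimes\chi)u$, with $c\in H^{1}(\Gamma;\Z_{2})$, a character $\chi$, and a function $u$ on $E$. For $c\in\{\xi_{k},\eta_{k}\}$ and any $\chi$,
\begin{align}
(c\otimes\chi)\,U_{k}\quad\text{and}\quad(c\otimes c)\,\theta_{k}\quad\text{are negligible.}
\label{negl}
\end{align}
The first statement holds because $u_{k}$ extends to a locally constant function on $p_{k}\sqcup\ell_{c}$. For the second, note that $G$ acts on $\ell_{c}$ through $c$, by the reflection fixing $p_{i}$ and $p_{j}$. The M\"obius line bundle has equivariant structures with characters $(c,0)$ and $(0,c)$ at these two points, and any character can be assigned at $p_{k}$. Hence $c\,u'_{k}$ extends to a class in $H_{G}^{1}(p_{k}\sqcup\ell_{c})$. Multiplying it by $u_{k}$ on the other two factors gives each term of $\theta_{k}$.

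Summing the second type of element in Eq.~(\ref{negl}) over all six edges, we find that
\begin{align}
\sum_{k}(\xi_{k}\otimes\xi_{k}+\eta_{k}\otimes\eta_{k})\,\theta_{k}
=\sum_{k}(w\otimes\xi_{k})(\theta_{k}+\theta_{2})+\sum_{k}(\eta_{k}\otimes w)\,\theta_{k}
\end{align}
is negligible. Here we used $\xi_{k}+\eta_{k}=w$ and $\sum_{k}\xi_{k}=0$. By Eq.~(\ref{theta}), the first sum on the right consists of terms $(w\otimes\chi)U_{l}=(\xi_{l}\otimes\chi+\eta_{l}\otimes\chi)U_{l}$, which are negligible. So the last sum is negligible too.

That last sum equals $w\varphi_{0}$, where
\begin{align}
\varphi_{0}\equiv\sum_{k}\eta_{k}\,\theta_{k}\in H^{1}(\Gamma;\Z_{2})\otimes H_{G}^{0}(E;\Z_{2})\,.
\end{align}
In degree zero, the Bockstein map of $0\to\Z_{2}\to\tilde\Z_{4}\to\Z_{2}\to0$ is multiplication by $w$. The Bockstein of $\delta\varphi_{0}$ is therefore $\delta(w\varphi_{0})=0$. Hence $\delta\varphi_{0}$ is the reduction modulo 2 of a class $\Psi\in H_{G}^{2}(F;\tilde\Z_{4})$.

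Finally, we evaluate $\delta\varphi_{0}$ on $\partial C_{\rho}(1,1,1)$. The two faces on which $\bm z_{k}=\bm 0$ lie in the $F_{s}$ with $\eta_{i}(s)=\eta_{j}(s)=0$. The four edges on which only $\bm z_{k}$ is non-zero lie in $F_{\eta_{k}}$, and their boundary is the set of eight corners. The double Mayer--Vietoris boundary is thus the triangle of $\Gamma$ with edges $\eta_{1},\eta_{2},\eta_{3}$, tensored with the sum of the corners.

Each $\eta_{k}$ takes the value 1 on this triangle. The sum of $u_{l}$ over the two ends of $\gamma_{\alpha}^{1}$ is 0 if $l=\rho(\alpha)$, and 1 otherwise. So when $\theta_{k}$ is summed over the corners, only the term with $u'_{k}$ in row $\rho^{-1}(k)$ contributes, and it gives 1. The total is $3\equiv1$ modulo 2.

Thus $\Psi$ is odd on every $[1,1,1]_{\rho}$, and Eq.~(\ref{o}) yields
\begin{align}
\langle\Psi,o\rangle=2\pmod 4\,.
\end{align}
Hence $o\neq0$, and {\it any nine continuous $CP$-odd invariants vanish together at some $CP$-violating Yukawa matrix.} Combined with Sec.~III, this proves $N_{3}=10$.

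\section{Summary}

We have determined the least number of $CP$-odd invariants that decide $CP$ symmetry in the type-I seesaw mechanism with two or three right-handed neutrinos. For the minimal seesaw it is four. The polynomials (\ref{four}) attain this number in an arbitrary basis and for every $M\neq0$. For the canonical seesaw with non-degenerate masses it is ten, attained by the invariants (\ref{ten}). No choice of three or six invariants, respectively, can be sufficient for all Yukawa matrices.

The lower bounds concern tests valid for every $Y$, including matrices with texture zeros. On a restricted region, such as the one selected by oscillation data, fewer conditions may suffice. The ten invariants are polynomial in $Y$ but contain the spectral projectors of $H$ and $M^{\dagger}M$. We have not determined whether ten polynomials in all of $H$, $Y$ and $M$ suffice, nor the value of $N_{n}$ for $n\ge4$.

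\end{document}
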